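\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{{\mathcal L}^p}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}

\begin{document}

\title{An elementary proof of uniqueness in an inverse nodal optimization problem for Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Wu, Xia and Zhang proved that, for $p>3/2$, exactly one potential with a prescribed node is closest in $L^p$ to a given constant. This paper gives a short, self-contained proof of their theorem. One application of Young's inequality to the Riccati equation compares every admissible potential with a member of an explicit one-parameter family. Existence, reconstruction and uniqueness then follow in a few lines. The proof needs no weak compactness, no continuity or differentiability of nodes, and no Lagrange multipliers. As a supplement, we show that uniqueness persists for $p\ge 9/8$ but can fail for $p$ close to $1$. The latter answers their open problem in the negative.
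\end{abstract}

\section{Introduction}

Fix $p\in(1,\infty)$ and write $\Lp=L^p([0,1],\R)$. For $q\in\Lp$, consider the Dirichlet problem
\begin{equation}\label{sl}
-y''+q(x)y=\la y,\qquad y(0)=y(1)=0,
\end{equation}
with eigenvalues $\la_1(q)<\la_2(q)<\cdots$. By Sturm's oscillation theorem (see \cite{Zettl}), an eigenfunction belongs to $\la_m(q)$ if and only if it has exactly $m-1$ zeros in $(0,1)$. All its zeros are simple, and the interior ones
\[
T_{1,m}(q)<\cdots<T_{m-1,m}(q)
\]
are called nodes. Adding a constant to $q$ does not move them. These are the only facts from spectral theory that we use.

The recovery of $q$ from a dense set of nodes was studied by McLaughlin \cite{McL} and Yang \cite{Yang}. In the other direction, Chu et al.\ \cite{CMWZ} characterized the extreme positions of a node when $\|q\|_{\Lp}$ is given. He, Wu, Xia and Zhang \cite{HWXZ} asked what can be recovered from a single node and a target potential.

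\medskip
\noindent{\bf Problem $(INP)$:} {\em Given integers $1\le i<m$, a point $T_*\in(0,1)$ and a target $q_0$, find $\hat q$ which minimizes $\|q-q_0\|_{\Lp}$ over}
\[
S=\{q\in\Lp:\ T_{i,m}(q)=T_*\}.
\]

The main theorem of \cite{HWXZ} concerns constant targets, and $q_0$ is constant throughout this paper. The theorem says that, for $p>3/2$, an explicit scalar equation for $\la_m(\hat q)$ has only one solution, and that $\hat q$ is unique. Its proof rests on two theorems of Guo and Zhang \cite{GZ}. The weak continuity of nodes in $q$ yields a minimizer, and the formula for their Fr\'echet derivatives yields a nonlinear Schr\"odinger equation through a Lagrange multiplier. The signs of the eigenvalue and of the multiplier are then determined, and the equation is integrated on two types of phase portraits.

We go in the opposite direction. We write down a family of potentials $q_\la\in S$ and check by a pointwise inequality that every $q\in S$ has norm at least that of some $q_\la$ (Lemma \ref{compare}). This replaces all of the infinite-dimensional analysis, and it treats both sides of the node and all positions of $T_*$ at once. What remains is to minimize a continuous function on a compact interval. The resulting Theorem \ref{unique} contains the theorem of \cite{HWXZ}.

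Several ingredients are taken from earlier work. The shape of $q_\la$, the integrals in \eqref{TVU}, and the use of their monotonicity in the last step are from \cite{HWXZ}. We reprove that monotonicity by a rescaling in place of a differentiation. Such potentials also occur in extremal problems for one eigenvalue; see Wei, Meng and Zhang \cite{WMZ} and He, Xia and Zhang \cite{HXZ}. Reductions to one variable by matching eigenvalues across the node appear in Chu et al.\ \cite{CGMZ} for $p=1$ and in Cheng et al.\ \cite{CHWX} for radial operators. Lemma \ref{compare} is an instance of the classical method of Hilbert's invariant integral \cite{GF}. For an earlier use of the Riccati equation in a sharp spectral inequality, see Benguria and Loss \cite{BL}.

In Section 2 we construct $q_\la$ and prove the comparison lemma. In Section 3 we deduce existence, reconstruction and uniqueness, which completes the proof of the main theorem. Section 4 is a supplement on the range $1<p<3/2$, left open in \cite{HWXZ}.

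\section{The comparison potentials}

Since $S$ is invariant under the addition of constants, we take $q_0=0$ in all proofs. Put
\[
r=\frac p{p-1},\qquad \phi(s)=|s|^{p-1}\operatorname{sign}s,
\]
and let $I_1=(0,T_*)$, $I_2=(T_*,1)$, $n_1=i$, $n_2=m-i$.

\subsection{A one-parameter family}

For $\al<1$ and $0\le t\le1$, set
\[
D(\al,t)=1-t^2-\frac\al r(1-t^{2r})=\int_{t^2}^1(1-\al s^{r-1})\,ds
\]
and
\begin{equation}\label{TVU}
\bT(\al)=\int_0^1\frac{dt}{\sqrt D},\quad
\bV(\al)=\phi(\al)\int_0^1\frac{t^2\,dt}{\sqrt D},\quad
\bU(\al)=|\al|^p\int_0^1\frac{t^{2r}\,dt}{\sqrt D}.
\end{equation}
Since $D\ge\min\{1,1-\al\}(1-t^2)$, these functions are finite and continuous.

\begin{lemma}\label{mono}
The function $\bT$ is an increasing bijection from $(-\infty,1)$ onto $(0,\infty)$, with $\bT(0)=\pi/2$. The function $\bV$ increases strictly from $0$ to $\infty$ on $[0,1)$. If $p\ge3/2$, it is strictly increasing on $(-\infty,1)$.
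\end{lemma}

\begin{proof}
For $t<1$, $D$ is strictly decreasing in $\al$ and tends to $\infty$ as $\al\to-\infty$. At $\al=1$ it is $O((1-t)^2)$, so the integrals diverge as $\al\to1$. This gives the first two assertions. The last one is read off from
\[
-\bV(-a)=a^{p-3/2}\int_0^1\frac{t^2\,dt}{\sqrt{a^{-1}(1-t^2)+r^{-1}(1-t^{2r})}},\qquad a>0.\qedhere
\]
\end{proof}

For $\la>0$ and $k=1,2$, define $\al_k=\al_k(\la)$ by
\begin{equation}\label{alpha}
\bT(\al_k)=\frac{\sqrt\la\,|I_k|}{2n_k}.
\end{equation}
Then $\al_k$ is continuous and strictly increasing, and it vanishes at $\la=(n_k\pi/|I_k|)^2$. Let $J$ be the closed interval between these two numbers. It is a single point if $T_*=i/m$.

On $I_k$, let $w$ be the solution of
\[
-w''+\la\al_k|w|^{2r-2}w=\la w
\]
with $w=0$ and $w'=\sqrt{\la D(\al_k,0)}$ at the left endpoint. Conservation of energy gives
\begin{equation}\label{energy}
(w')^2=\la D(\al_k,|w|).
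\end{equation}
So $w$ rises from $0$ to $1$ over the length $\bT(\al_k)/\sqrt\la=|I_k|/(2n_k)$, and then continues by reflection. Thus $|w|$ consists of $n_k$ identical arches on $I_k$. Define
\begin{equation}\label{qla}
q_\la=\la\al_k|w|^{2r-2}\quad\text{on }I_k,\qquad k=1,2.
\end{equation}
After multiplication by a suitable nonzero constant on $I_2$, the function $w$ is $C^1$ on $[0,1]$ and solves \eqref{sl} with $q=q_\la$. Counting its zeros, we find
\[
q_\la\in S,\qquad \la_m(q_\la)=\la .
\]
Note that $\phi(q_\la)=\phi(\la\al_k)w^2$ on $I_k$. The substitution $t=|w|$ on each half arch gives
\begin{align}
F(\la):=\int_0^1|q_\la|^p\,dx&=2\la^{p-1/2}\bigl(i\bU(\al_1)+(m-i)\bU(\al_2)\bigr),\label{F}\\
\int_0^1\phi(q_\la)\,dx&=2\la^{p-3/2}\bigl(i\bV(\al_1)+(m-i)\bV(\al_2)\bigr).\label{mass}
\end{align}

\subsection{The comparison lemma}

\begin{lemma}\label{compare}
Let $q\in S$, and let $\la$ be the point of $J$ nearest to $\mu=\la_m(q)$. Then $\|q\|_{\Lp}\ge\|q_\la\|_{\Lp}$, with equality only if $q=q_\la$.
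\end{lemma}

\begin{proof}
We prove this on each $I_k$ separately. Both $\al_k$ are $\le0$ at the left end of $J$ and $\ge0$ at its right end. Hence
\begin{equation}\label{sign}
(\mu-\la)\,\al_k(\la)\ge0 .
\end{equation}

On each arch, $\zeta=-w'/w$ runs from $-\infty$ to $+\infty$, and $\zeta'=\zeta^2+\la-q_\la>0$ because $\al_k<1$. We may therefore use $\zeta$ as a coordinate and write
\[
\phi(q_\la)=\phi(\la\al_k)w^2=g(\zeta).
\]
The function $g:\R\to\R$ is bounded and continuous, has the sign of $\al_k$, and is the same for all arches in $I_k$. Multiplying \eqref{energy} by $\phi(\la\al_k)$, we obtain
\begin{equation}\label{g}
(s^2+\la)g(s)-\frac{|g(s)|^r}r=E\qquad(s\in\R),
\end{equation}
where $E=\la\phi(\la\al_k)(1-\al_k/r)$. In particular $g(s)=O(s^{-2})$, so $g$ is integrable.

Now let $y$ be the $m$-th eigenfunction of $q$ and put $z=-y'/y$. On each of the $n_k$ nodal intervals of $y$ in $I_k$, the function $z$ is locally absolutely continuous, has the limits $-\infty$ and $+\infty$ at the left and right ends, and satisfies $q=z^2+\mu-z'$. Young's inequality, \eqref{g} and \eqref{sign} give
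\begin{equation}\label{young}
\frac{|q|^p}p\ \ge\ g(z)q-\frac{|g(z)|^r}r\ =\ E-g(z)z'+(\mu-\la)g(z)\ \ge\ E-g(z)z'.
\end{equation}
The term $g(z)z'$ is an exact derivative, so
\[
\frac1p\int_{I_k}|q|^p\,dx\ \ge\ E|I_k|-n_k\int_\R g(s)\,ds .
\]
For $q=q_\la$ we have $z=\zeta$ and $\mu=\la$, and both inequalities in \eqref{young} are equalities. Hence the right-hand side equals $\frac1p\int_{I_k}|q_\la|^p\,dx$, which proves the inequality.

Suppose that equality holds. Then $\phi(q)=g(z)$ and $(\mu-\la)g(z)=0$ almost everywhere on $I_k$. If $\al_k=0$, then $q=0=q_\la$ there. Otherwise $\mu=\la$, and $z$ and $\zeta$ solve the same equation
\[
z'=f(z),\qquad f(s)=s^2+\la-\phi^{-1}(g(s))>0 .
\]
On a nodal interval starting at $x_0$, separation of variables gives $x-x_0=\int_{-\infty}^{z(x)}ds/f(s)$. This determines both $z$ and the length of the interval. Starting from the left endpoint of $I_k$, we get $z=\zeta$ arch by arch, and so $q=q_\la$.
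\end{proof}

\section{The optimal potential}

\subsection{Existence and reconstruction}

\begin{theorem}\label{exist}
Let $p>1$ and let $q_0$ be constant. Then problem $(INP)$ has a solution. Every solution has the form $\hat q=q_0+q_\la$, where $\la\in J$ satisfies
\begin{equation}\label{G}
i\,\bV\!\left(\bT^{-1}\Bigl(\frac{\sqrt\la\,T_*}{2i}\Bigr)\right)
+(m-i)\,\bV\!\left(\bT^{-1}\Bigl(\frac{\sqrt\la\,(1-T_*)}{2(m-i)}\Bigr)\right)=0,
\end{equation}
and $\|\hat q-q_0\|_{\Lp}^p$ is given by \eqref{F}.
\end{theorem}

\begin{proof}
By Lemma \ref{compare}, the solutions are exactly those $q_\la$ for which $\la$ minimizes $F$ on $J$. Such a $\la$ exists because $F$ is continuous and $J$ is compact. Since $q_\la+c\in S$ for all $c\in\R$, the function $c\mapsto\int_0^1|q_\la+c|^p\,dx$ is then minimal at $c=0$. Hence $\int_0^1\phi(q_\la)\,dx=0$, which is \eqref{G} by \eqref{mass}.
\end{proof}

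\subsection{Uniqueness}

\begin{theorem}\label{unique}
Let $p\ge3/2$ and let $q_0$ be constant. For all $1\le i<m$ and $T_*\in(0,1)$, equation \eqref{G} has exactly one solution $\la>0$, and problem $(INP)$ has exactly one solution, namely $\hat q=q_0+q_\la$.
\end{theorem}

\begin{proof}
By Lemma \ref{mono}, the left-hand side of \eqref{G} is strictly increasing in $\la$. Now apply Theorem \ref{exist}.
\end{proof}

\begin{remark}
In \cite{HWXZ} the unknowns are the eigenvalue, a sign $\varepsilon$ and two positive numbers $\al_m,\beta_m$. In our notation $\al_1=\varepsilon\al_m$ and $\al_2=-\varepsilon\beta_m$. Under this substitution, \eqref{G} is their equation for the eigenvalue and \eqref{F} is their formula for the norm. Their rule $\varepsilon=\operatorname{sign}(T_*-i/m)$ follows from $\la\in J$. The periodicity of $\hat q$ on each side of $T_*$ is visible in \eqref{qla}.
\end{remark}

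\section{Further results and an open problem}

It is conjectured in \cite{HWXZ} that $\hat q$ is unique for all $p>1$. We examine this through the quotient $\bW=\bV/\bT$, which is real analytic away from $\al=0$. By \eqref{alpha} and \eqref{mass},
\begin{equation}\label{H}
\int_0^1\phi(q_\la)\,dx=\la^{p-1}H(\la),\qquad H(\la)=T_*\bW(\al_1)+(1-T_*)\bW(\al_2).
\end{equation}
Thus \eqref{G} is equivalent to $H(\la)=0$.

\subsection{Uniqueness for $p\ge9/8$}

\begin{theorem}\label{wider}
The conclusion of Theorem \ref{unique} holds for all $p\ge9/8$.
\end{theorem}

\begin{proof}
By \eqref{H} and Theorem \ref{exist}, it suffices to show that $\bW'(\al)>0$ for $\al\ne0$. Let $\langle\cdot\rangle$ denote the mean on $(0,1)$ with respect to the probability density $D^{-1/2}/\bT(\al)$. This density is increasing in $t$. Put $M=\langle t^2\rangle$, so that $\bW=\phi(\al)M$.

Write $D=(1-t^2)/\rho$ with $\rho=1/(1-\al h)$. Here $h(t)$ is the average of $s^{r-1}$ over $[t^2,1]$, which increases from $1/r\ge1/9$ to $1$. Since $\al\,\partial_\al D^{-1/2}=\frac12(\rho-1)D^{-1/2}$, we have
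\begin{equation}\label{logW}
\frac{\al\bW'(\al)}{\bW(\al)}=p-1-\frac12\bigl\langle(1-t^2/M)\rho\bigr\rangle .
\end{equation}
As $\bW(\al)/\al>0$, we must show that the right-hand side is positive. We use Chebyshev's inequality: an increasing and a decreasing function have nonpositive covariance under any probability measure.

If $\al>0$, then $\rho$ is increasing in $t$, and the mean in \eqref{logW} is $\le0$.

If $\al<0$, then $\rho$ is decreasing. So $M$ is at most the mean of $t^2$ for the weight $(1-t^2)^{-1/2}$, that is, $M\le1/2$. Moreover,
\[
0\le\rho(t)-\rho(1)\le\frac1{1+|\al|/9}-\frac1{1+|\al|}\le\frac12,
\]
where the last inequality is equivalent to $(|\al|-3)^2\ge0$. Since $\langle1-t^2/M\rangle=0$, we may replace $\rho$ by $\rho-\rho(1)$ in \eqref{logW}. As the density is increasing, we get
\[
\bigl\langle(1-t^2/M)\rho\bigr\rangle\le\frac12\bigl\langle(1-2t^2)_+\bigr\rangle
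\le\frac12\int_0^1(1-2t^2)_+\,dt=\frac{\sqrt2}6<\frac14 .
\]
Hence the right-hand side of \eqref{logW} exceeds $p-9/8\ge0$.
\end{proof}

\subsection{Non-uniqueness for $p$ close to $1$}

\begin{theorem}\label{fail}
There is $p_0>1$ with the following property. For every $p\in(1,p_0)$ there are $i$, $m$ and $T_*$ for which problem $(INP)$ with a constant target has at least two solutions.
\end{theorem}

\begin{proof}
As $p\to1$, we have $r\to\infty$ and $r^{p-1}\to1$. For $t<1$, also $D(-1,t)\to1-t^2$ and $D(-r,t)\to2-t^2$. By dominated convergence,
\[
\bW(-1)\to-\frac12,\qquad \bW(-r)\to-\Bigl(1-\frac2\pi\Bigr)>-\frac12 .
\]
So for every $p$ close to $1$ there is $\beta<0$ with $\bW'(\beta)<0$. Fix such $p$ and $\beta$.

We first choose $i$ and $m$. Let $\kappa=(\log|\bW|)'/(\log\bT)'$, so that $\kappa(\beta)>0$. On $(0,1)$ we have $0<\bW<1$, while $\bT$ increases to $\infty$. Hence $\kappa<\kappa(\beta)$ on some open subinterval. As $\bV$ is continuous and strictly increasing there, this subinterval contains a point $\gamma$ with $\bV(\gamma)/\bV(\beta)$ rational. Take integers $1\le i<m$ such that
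\begin{equation}\label{choice}
i\bV(\gamma)+(m-i)\bV(\beta)=0 .
\end{equation}

Suppose that $(INP)$ has only one solution for every $T_*\in[i/m,1)$. The function $F$ is jointly continuous in $(\la,T_*)$, and the endpoints of $J$ are continuous in $T_*$. So the unique minimum point $\hat\la$ of $F$ on $J$ is continuous in $T_*$, and so are the corresponding values $\al_1\ge0\ge\al_2$.

At $T_*=i/m$ we have $\al_2=0$. If $\al_2$ were bounded, then \eqref{G} and Lemma \ref{mono} would keep $\al_1$ away from $1$. This is impossible, because
\[
\frac{\bT(\al_1)}{\bT(\al_2)}=\frac{(m-i)T_*}{i(1-T_*)}\to\infty\qquad\text{as }T_*\to1 .
\]
Hence $\al_2=\beta$ for some $T_*$, which we now fix. By \eqref{G} and \eqref{choice}, $\al_1=\gamma$. In particular, $\hat\la$ is an interior point of $J$.

In the interior of $J$, the function $F$ is smooth. For such $\la$ and small $c$, Lemma \ref{compare} gives $\|q_\la+c\|_{\Lp}^p\ge F(\la+c)$, with equality at $c=0$. The derivatives at $c=0$ therefore agree, that is, $F'(\la)=p\la^{p-1}H(\la)$. By \eqref{alpha}, the derivative of $\bW(\al_k)$ in $\la$ is $\bW(\al_k)\kappa(\al_k)/(2\la)$. Using $H(\hat\la)=0$, we find
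\[
2\hat\la H'(\hat\la)=T_*\bW(\gamma)\bigl(\kappa(\gamma)-\kappa(\beta)\bigr)<0 .
\]
Thus $F''(\hat\la)<0$, which contradicts the minimality of $\hat\la$.
\end{proof}

The two proofs together give an exact criterion. For every $p>1$, formula \eqref{logW} shows that $\bW'>0$ on $(0,1)$. If $\bW'\ge0$ on $(-\infty,0)$, then $\bW$ is strictly increasing by analyticity, and $\hat q$ is unique for all $(i,m,T_*)$. If not, the proof of Theorem \ref{fail} produces data with two solutions. We leave open the exact set of $p\in(1,9/8)$ for which $\bW$ is monotone, and in particular whether it is an interval.

\end{document}
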